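\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\numberwithin{equation}{section}

\title[Patterns represented by binary quadratic forms]{On consecutive integers and polynomial values represented by binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the values of fixed polynomials that are represented by binary quadratic forms of varying discriminant. For almost every discriminant, the system $Q_i(u_i,v_i)=a_it+b_i$, with any fixed number of equations, is shown to satisfy the integral Hasse principle. The same holds for polynomials of any degree, if the discriminant is prime to that of their splitting field. We also find positive definite forms, of arbitrarily large discriminant $|D|$, that represent $\gg(\log|D|)^{1/4}$ consecutive integers. This proves the conjecture that the length of such runs is unbounded. The theorems are unconditional.
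\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
How many consecutive integers can a positive definite binary quadratic form represent? The form $u^2+v^2$ represents three, but never four, and every individual form has some such limit. Following a question of Zudilin, Jagy \cite{jagy} asked whether there is a limit common to all forms, and conjectured on numerical evidence that there is none. We prove this conjecture, along with a local-global principle for arbitrary polynomial patterns that is valid for almost all discriminants.

Throughout, a \emph{discriminant} is a non-square integer $D\equiv0,1\pmod4$. A \emph{form} is a primitive integral binary quadratic form, assumed to be positive definite if $D<0$. We write $\Cl(D)$ for the group of proper equivalence classes of forms of discriminant $D$, and call a prime $p$ \emph{split} if $\leg Dp=1$.

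Let $f_1,\dots,f_k\in\Z[t]$ be non-constant polynomials with positive leading coefficients, such that $f=f_1\cdots f_k$ has no repeated root. Given forms $Q_1,\dots,Q_k$ of discriminant $D$, consider the system
\begin{equation}\label{eq:system}
Q_i(u_i,v_i)=f_i(t)\ne0,\qquad 1\le i\le k.
\end{equation}
We call it \emph{locally soluble} if it has a solution in $\Z_p$ for every prime $p$. Runs of consecutive integers correspond to $f_i(t)=t+i$ and $Q_1=\dots=Q_k$.

\subsection{Statement of the principal results}

\subsubsection{The Hasse principle for generic discriminants}
Let $E$ be the splitting field of $f$ and let $\Delta$ be the discriminant of $E$. If all the $f_i$ are linear then $\Delta=1$, and the coprimality condition below is empty.

\begin{thm}\label{thm:hasse}
Fix $f_1,\dots,f_k$ as above and $\varepsilon>0$. There is $\eta>0$ such that, for all large $Y$, all but at most $\varepsilon Y$ of the discriminants $D$ with $|D|\le Y$ and $(D,\Delta)=1$ have the following property. For all forms $Q_1,\dots,Q_k$ of discriminant $D$ for which \eqref{eq:system} is locally soluble, it has integer solutions with at least $\exp(Y^{\eta})$ distinct values of $t$.
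\end{thm}

Local solubility is automatic if all primes up to a bound depending only on $f$ are split (see Section~\ref{sec:prelim}). Hence each finite pattern of shifts occurs among the values of \emph{every} form of discriminant $D$, for a positive proportion of negative $D$.

Local conditions determine only the genus of the forms that represent an integer. To reach a prescribed class we use square factors. Say that a positive integer $M$ \emph{covers} $D$ if $M^2$ is represented by every class in $\Cl(D)^2$. The next proposition produces an integer, with small prime factors chosen almost at will, that covers most discriminants at once.

\begin{prop}\label{prop:cover}
Let $Y$ be large and $\exp(10\sqrt{\log Y})\le P\le Y$. Let $\Pc$ be a set of at least $P/(\log Y)^2$ primes in $(P,2P]$, and let $M$ be their product. Let $\Ec$ be the set of fundamental discriminants $d$ with $1<|d|\le Y$ and
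\[
\Bigl|\sum_{p\in\Pc}\leg dp\Bigr|>\frac{|\Pc|}{10}.
\]
Then $|\Ec|\le(\log Y)^{O(\log Y/\log P)}$, with an absolute implied constant. With at most $Y^{2/3}$ exceptions, $M$ covers every discriminant $D$ with $|D|\le Y$ that is prime to $M$ and divisible by no element of $\Ec$.
\end{prop}

\subsubsection{Long runs of consecutive values}
The argument is uniform enough to let $k$ grow with the discriminant.

\begin{thm}\label{thm:runs}
There is an absolute constant $c>0$ such that, for every large $Y$, one can find a prime $\ell\equiv3\pmod4$ with $\sqrt Y<\ell\le Y$ and a positive integer $n$ for which every form of discriminant $-\ell$ represents each of
\[
n+1,\ n+2,\ \dots,\ n+\lfloor c(\log Y)^{1/4}\rfloor .
\]
\end{thm}

In the other direction, let $p$ be the least prime with $\leg Dp=-1$. Any $2p$ consecutive integers include one that is divisible by $p$ but not by $p^2$, and no form of discriminant $D$ represents it. Under the generalized Riemann hypothesis $p\ll(\log|D|)^2$, by Ankeny \cite{ankeny}. On that hypothesis, therefore, a power of the logarithm is the correct scale in Theorem~\ref{thm:runs}.

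\subsubsection{Infinitely many solutions}
For real quadratic fields we can keep the discriminant fixed while $t\to\infty$.

\begin{thm}\label{thm:infinite}
Given $f_1,\dots,f_k$ as above, there are integers $s,W\ge1$ with the following property. Any $s$ distinct primes congruent to $1$ modulo $W$ have a non-empty subproduct $D$ such that, for infinitely many positive integers $n$, all of $f_1(n),\dots,f_k(n)$ are norms of algebraic integers of $\Q(\sqrt D)$.
\end{thm}

In particular, for each $k$ there are infinitely many real quadratic fields whose norms contain infinitely many runs of $k$ consecutive integers.

\subsection{Comparison with the case of a fixed form}
Answering a question of Littlewood, Hooley \cite{hooley} showed that every pattern of three shifts occurs infinitely often among the sums of two squares. Br\"udern and Dietmann \cite{BD} treated pairs for general forms and triples for the discriminants $-4$ and $8$, and Kimmel and Kuperberg \cite{KK} placed Hooley's triples in arithmetic progressions. For $k\ge4$ the $k$-tuples conjecture of Freiberg, Kurlberg and Rosenzweig \cite{FKR} is known, even in its qualitative form, only for special patterns; see Freiberg's account \cite{freiberg}. For polynomials of large degree, local-global principles over a fixed quadratic field rest on Schinzel's hypothesis, as in Colliot-Th\'el\`ene and Sansuc \cite{CTS} for rational points and Mitankin \cite{mitankin} for integral points.

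Our results place no restriction on the number or the degrees of the polynomials. They say nothing, however, about a form given in advance, such as $u^2+v^2$. For definite forms they produce many solutions of \eqref{eq:system}, but not infinitely many.

\subsection{Discussion on statistical local-global principles}
Skorobogatov and Sofos \cite{SS}, and Browning, Sofos and Ter\"av\"ainen \cite{BST}, removed Schinzel's hypothesis by fixing the field and averaging over the polynomials. Here the polynomials are fixed and the field moves. The class number then grows, and it becomes the main obstacle to finding integral points.

We choose the value $t=n$ before the discriminant. By a sieve, $f_i(n)$ is made equal to a prescribed integer, divisible by a large square $M_i^2$, times a product of boundedly many large primes. These primes all split for a positive proportion of $D$, which puts $f_i(n)$ in the right genus. Proposition~\ref{prop:cover} then puts it in the right class.

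Several of the ingredients are well established. That integers with many split prime factors tend to be represented by a whole genus goes back to Bernays; see Blomer and Granville \cite{BG}. The product formula for the character sums involved is the analogue of the one used by Erd\H os and Hall \cite{EH} for lattice points on circles. Prescribing a divisor in order to control the representations, while a sieve keeps the cofactor almost prime, is a technique used by Kurlberg, Lester and Rosenzweig \cite{KLR} and by Chatzakos, Kurlberg, Lester and Wigman \cite{CKLW}. Lemma~\ref{lem:largesieve} follows Linnik's large sieve argument for the least non-residue, in the form given to it by Duke and Kowalski \cite{DK}. Selecting the field from a finite list after sieving, as in Theorem~\ref{thm:infinite}, is in the spirit of the work of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} on Artin's conjecture.

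\section{Genera and classes: proof of Proposition \ref{prop:cover}}

\subsection{From local to global representations}
We use the following classical facts about a form $Q$ of discriminant $D$; see \cite[Chs.~8, 9 and 14]{cassels}.
\begin{enumerate}
\item[(a)] If $p\nmid D$ then $Q$ represents every unit of $\Z_p$. If $p$ is split then $Q$ represents every element of $\Z_p$.
\item[(b)] A positive integer represented by $Q$ over every $\Z_p$ is represented over $\Z$ by some form in the genus of $Q$.
\item[(c)] The genera are the cosets of $\Cl(D)^2$ in $\Cl(D)$.
\item[(d)] If two classes represent $m$ and $m'$, then their product represents $mm'$.
\end{enumerate}

\begin{lem}\label{lem:global}
Let $Q$ be a form of discriminant $D$, and suppose that $M$ covers $D$. If a positive integer $N$ is represented by $Q$ over every $\Z_p$, then $Q$ represents $NM^2$ over $\Z$. If $\ell$ is an odd prime with $\ell\,\|\,D$ and $\ell\nmid N$, then the hypothesis at $p=\ell$ follows from the hypotheses at the other primes.
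\end{lem}

\begin{proof}
By (b) and (c), $N$ is represented by a class $[Q]C^{-2}$ with $C\in\Cl(D)$. Since $C^2$ represents $M^2$, the first claim follows from (d).

For the second, take a value $w$ of $Q$ prime to $\ell$. Over $\Q$ the form $Q$ is equivalent to $w(u^2-Dv^2)$. So the Hilbert symbol $(wN,D)_p$ equals $1$ for all $p\ne\ell$. It also equals $1$ at infinity, because $N>0$ and $Q$ is not negative definite. By the product formula, $\leg{wN}{\ell}=(wN,D)_\ell=1$. Hence $N/w$ is a square in $\Z_\ell$.
\end{proof}

\subsection{Class group characters}
Write $D=D_Km^2$, where $D_K$ is the discriminant of $K=\Q(\sqrt D)$. For a split prime $p$, let $C_p^{\pm1}$ be the classes that represent $p$. By class field theory a character $\phi$ of $\Cl(D)$ is a character of $\operatorname{Gal}(\overline\Q/K)$. Let $\rho_\phi$ be the induced representation of $\operatorname{Gal}(\overline\Q/\Q)$. It is self-dual and its conductor divides $D$. For $p\nmid D$ its trace at Frobenius is $\phi(C_p)+\overline{\phi(C_p)}$ if $p$ is split, and $0$ otherwise.

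If $\phi^2\ne1$ then $\rho_\phi$ is irreducible. If $\phi$ has order two then $\rho_\phi$ is the sum of two non-trivial quadratic characters. If $\phi=1$ it is the sum of the trivial character and $\leg{D_K}{\cdot}$.

Let $\Fc$ be the set of isomorphism classes of non-trivial irreducible constituents of the $\rho_\phi$ with $|D|\le Y$. Trivially $|\Fc|\ll Y^3$. For $\rho\in\Fc$, let $\lambda_\rho$ be the multiplicative function supported on squarefree integers for which $\lambda_\rho(p)$ is the trace of Frobenius when $\rho$ is unramified at $p$, and $\lambda_\rho(p)=0$ otherwise. Thus $\lambda_\rho(p)\in[-2,2]$.

\begin{lem}\label{lem:largesieve}
Under the hypotheses of Proposition~\ref{prop:cover}, the number of $\rho\in\Fc$ with
\begin{equation}\label{eq:biased}
\Bigl|\sum_{p\in\Pc}\lambda_\rho(p)\Bigr|>\frac{|\Pc|}{10}
\end{equation}
is at most $(\log Y)^{O(\log Y/\log P)}$.
\end{lem}

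\begin{proof}
Let $\rho\ne\rho'$ belong to $\Fc$. Comparing Euler products gives
\[
\sum_{n\ge1}\lambda_\rho(n)\lambda_{\rho'}(n)n^{-s}=L(s,\rho\otimes\rho')G(s),
\]
where $G$ is holomorphic and $O(Y)$ for $\Re s\ge3/4$. Indeed, its factor at $p$ is $1+O(p^{-3/2})$ if both representations are unramified at $p$, and has modulus at most $16$ otherwise.

By Mackey's formula, $\rho\otimes\rho'$ is a direct sum of representations induced from one-dimensional characters. None of these characters is trivial, since $\rho\otimes\rho'$ has no trivial constituent. So $L(s,\rho\otimes\rho')$ is a product of entire Hecke $L$-functions. It has degree at most $4$ and conductor at most $Y^4$, and by the convexity bound it is $O(Y(1+|s|))$ on $\Re s=3/4$. Mellin inversion now yields
\[
\sum_{n\ge1}\lambda_\rho(n)\lambda_{\rho'}(n)e^{-n/N}\ll Y^2N^{3/4}.
\]
For $\rho=\rho'$ this sum is $O(N(\log N)^3)$, as $|\lambda_\rho|$ is bounded by the divisor function. By duality, for $N\ge Y^{20}$ and any complex numbers $a_n$,
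\begin{equation}\label{eq:ls}
\sum_{\rho\in\Fc}\Bigl|\sum_{n\le N}a_n\lambda_\rho(n)\Bigr|^2\ll N(\log N)^3\sum_{n\le N}|a_n|^2 .
\end{equation}

Take $j=\lceil20\log Y/\log P\rceil$ and $N=(2P)^j$. Let $a_n$ be the indicator function of the products of $j$ distinct primes from $\Pc$. Removing the tuples with a repeated prime, we have
\[
\Bigl|\,j!\sum_na_n\lambda_\rho(n)-\Bigl(\sum_{p\in\Pc}\lambda_\rho(p)\Bigr)^j\Bigr|\le j^22^j|\Pc|^{j-1}.
\]
Since $j\le2\sqrt{\log Y}+1$, we have $|\Pc|\ge2j^220^j$ for large $Y$. Therefore \eqref{eq:biased} implies
\[
\Bigl|\sum_na_n\lambda_\rho(n)\Bigr|\ge\frac{(|\Pc|/10)^j}{2\,j!}.
\]
Also $\sum|a_n|^2\le|\Pc|^j/j!$. By \eqref{eq:ls}, the number of $\rho$ satisfying \eqref{eq:biased} is
\[
\ll j!\,\bigl(200P/|\Pc|\bigr)^j(\log Y)^3\le(\log Y)^{O(j)}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:cover}}

\begin{proof}
The bound for $|\Ec|$ is contained in Lemma~\ref{lem:largesieve}. An irreducible two-dimensional representation is induced from at most three quadratic fields, so it arises from at most $3\sqrt Y$ discriminants with $|D|\le Y$. We discard the discriminants that give rise to a two-dimensional $\rho\in\Fc$ satisfying \eqref{eq:biased}. By the lemma there are at most $Y^{1/2+o(1)}$ of them.

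Let $D$ be a remaining discriminant, prime to $M$ and divisible by no element of $\Ec$. Then \eqref{eq:biased} fails for every non-trivial constituent of every $\rho_\phi$ attached to $D$. Let $p_1,\dots,p_r$ be the split primes in $\Pc$. Taking $\phi=1$ shows that $r\ge\frac9{20}|\Pc|$.

For $\phi\ne1$ put $\tau_i=\phi(C_{p_i})+\overline{\phi(C_{p_i})}$. Then $\sum\tau_i\le|\Pc|/5\le r/2$. On $[-2,2]$ we have $|1+\tau|\le2+\tau/2$, so the inequality of arithmetic and geometric means gives
\[
\prod_{i=1}^r|1+\tau_i|\le(9/4)^r .
\]
Let $h=|\Cl(D)|\ll Y^2$ and $C\in\Cl(D)$. By orthogonality, the number of $(e_i)\in\{-1,0,1\}^r$ with $\prod C_{p_i}^{e_i}=C$ is at least $3^r/h-(9/4)^r$. This is positive for large $Y$.

For such a vector, $C^2=\prod C_{p_i}^{2e_i}$. Each of the classes $C_{p_i}^{-2}$, $1$, $C_{p_i}^2$ represents $p_i^2$. By (d), $C^2$ represents $(p_1\cdots p_r)^2$, and hence also $M^2$.
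\end{proof}

\section{The Hasse principle: proof of Theorem \ref{thm:hasse}}

\subsection{Preliminaries}\label{sec:prelim}
Let $g=\deg f$. We fix $p_0\ge2g$, larger than all primes dividing $\Delta$, the leading coefficient of $f$ or the discriminant of $f$. By Weil's bound for character sums, we may take $p_0$ so large that for every prime $p>p_0$ and all signs $\sigma_1,\dots,\sigma_k$ there is an integer $t$ with
\begin{equation}\label{eq:weil}
\leg{f_i(t)}{p}=\sigma_i,\qquad1\le i\le k.
\end{equation}
For odd $p$, a form represents some unit of $\Z_p$, and hence all units with the same Legendre symbol. So \eqref{eq:system} is always soluble in $\Z_p$ when $p>p_0$.

If $p>p_0$ splits completely in $E$, then each $f_i$ has a root modulo $p$, and this is a simple root of $f$. Thus for each $i$ there is a residue class of $t$ modulo $p^3$ on which
\begin{equation}\label{eq:plant}
p^2\,\|\,f_i(t)\qquad\text{and}\qquad p\nmid f_j(t)\quad(j\ne i).
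\end{equation}

The next proposition supplies values of a polynomial whose uncontrolled prime factors are all split. It is stated uniformly in the polynomial, for use in Section~\ref{sec:runs}.

\begin{prop}\label{prop:split}
There are absolute constants $c_1,C_1>0$ such that the following holds for all $x$ exceeding an absolute constant. Let $f\in\Z[t]$ have degree $g$, where $1\le g\le(\log x)^{1/10}$, and suppose that $0<f(n)\le x^{2g}$ for $x<n\le2x$. Let $a,b,q$ be integers and $L\ge2$, with
\[
1\le q,\ |b|,\ L\le\exp(\sqrt{\log x}).
\]
Suppose that $q$ is divisible by every prime $p\le2g$ and by every prime factor of the leading coefficient of $f$. Then for all but
\[
O\bigl(e^{C_1g^2}L^{1-c_1/g^2}(\log x)^2\bigr)
\]
primes $\ell\le L$ there are at least $x^{c_1/g}$ integers $n\in(x,2x]$ with $n\equiv a\pmod q$ and
\begin{equation}\label{eq:allsplit}
\leg{b\ell}{p}=1\quad\text{for every prime $p\mid f(n)$ with $p\nmid q$.}
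\end{equation}
The implied constant is absolute.
\end{prop}

We first show how this implies Theorem~\ref{thm:hasse}.

\subsection{Proof of Theorem \ref{thm:hasse}}

\begin{proof}
Choose $F$ so that at most $\varepsilon Y/4$ non-zero integers $|D|\le Y$ are divisible by the square of an integer larger than $F$. We may assume that $p_0\ge F$. By Dickman's theorem there is $\beta\in(0,1)$ such that, for large $Y$, at most $\varepsilon Y/4$ integers $|D|\le Y$ have no prime factor larger than $Y^\beta$. We discard both kinds of discriminant. Each remaining one has the shape
\[
D=b\ell,\qquad\ell>Y^\beta\text{ prime},\quad\ell\nmid b,\quad|b|\le Y^{1-\beta}.
\]
Put
\[
\eta=\frac{c_1\beta}{12g^2},\qquad P=Y^\eta,\qquad x=\exp(P^3).
\]
We may assume that $c_1\le1$, so that $\ell>2P$.

\smallskip
\emph{The square factors.} Let $\Pc_i$ be the set of primes in the interval $(P+(i-1)P/k,\,P+iP/k]$ that split completely in $E$. Let $M_i$ be their product and $M=M_1\cdots M_k$. By the prime ideal theorem $|\Pc_i|\asymp P/\log P$. So Proposition~\ref{prop:cover} applies to $\Pc_i$, and the corresponding set $\Ec_i$ has at most $(\log Y)^A$ elements, for some $A=A(\eta)$.

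Let $d\ne1$ be a fundamental discriminant prime to $\Delta$. Then $\Q(\sqrt d)\not\subset E$, so the composition of $\leg d\cdot$ with the norm is a non-trivial ray class character of $E$. By the Siegel--Walfisz theorem for $E$ \cite{mitsui}, we have $\sum_{p\in\Pc_i}\leg dp=o(P/\log P)$, uniformly for such $d$ with $|d|\le(\log Y)^{A+1}$.

It follows that the elements of $\Ec_i$ prime to $\Delta$ exceed $(\log Y)^{A+1}$ in absolute value. Together they divide $O(Y/\log Y)$ of our discriminants. Moreover, only $O(Y/\log P)$ discriminants have a factor in common with $M$. After discarding $o(Y)$ further discriminants, we may therefore assume that $(D,M)=1$ and that each $M_i$ covers $D$.

\smallskip
\emph{The local conditions.} For $p\le p_0$ the $p$-adic valuation of $D$ is bounded in terms of $F$. Hence $Q_1,\dots,Q_k$ lie in a fixed finite set of $\Z_p$-equivalence classes. Also, a non-zero $p$-adic integer represented by a form has a neighbourhood consisting of represented integers. Consequently there is a modulus $W$, depending only on the $f_i$ and $\varepsilon$, whose prime factors are exactly the primes $p\le p_0$, with the following property. Whenever \eqref{eq:system} is locally soluble, there is a residue class of $n$ modulo $W$ on which $Q_i$ represents $f_i(n)$ over $\Z_p$ for all $i$ and all $p\le p_0$.

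Fix $b$ prime to $M$. Let $b'$ be the product of the primes $p>p_0$ dividing $b$, and put $q=Wb'M^3$. For each $p\mid b'$ and each vector of signs, fix one residue modulo $p$ satisfying \eqref{eq:weil}. For each $p\in\Pc_i$, fix one residue modulo $p^3$ satisfying \eqref{eq:plant}. Let $\mathcal R_b$ be the set of classes modulo $q$ that reduce to one of the chosen residues at each $p\mid b'M$. Then
\[
|\mathcal R_b|\le W2^{k\omega(b)}=Y^{o(1)},
\]
where $\omega$ counts distinct prime factors.

We have $\log q\ll P$. So Proposition~\ref{prop:split} applies to each $a\in\mathcal R_b$, with $L=Y/|b|\ge Y^\beta$. We discard $D=b\ell$ if $\ell$ is exceptional for some $a\in\mathcal R_b$. Since $L^{-c_1/g^2}\le Y^{-12\eta}$ and $(\log x)^2=Y^{6\eta}$, the number discarded is at most
\[
Y^{o(1)}\sum_{1\le|b|\le Y}\frac{Y^{1-6\eta}}{|b|}=o(Y).
\]
In all, at most $\varepsilon Y$ discriminants have been discarded.

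\smallskip
\emph{Conclusion.} Let $D=b\ell$ be a surviving discriminant, and suppose that \eqref{eq:system} is locally soluble. By construction there is $a\in\mathcal R_b$ such that $Q_i$ represents $f_i(n)$ over $\Z_p$ whenever $n\equiv a\pmod q$ and $p\mid Wb'$. At least $x^{c_1/g}\ge\exp(Y^\eta)$ integers $n\in(x,2x]$ in this class satisfy \eqref{eq:allsplit}.

Take one of them and put $N_i=f_i(n)/M_i^2$. By \eqref{eq:plant} this is a positive integer prime to $M$. It is also prime to $\ell$, by \eqref{eq:allsplit} and the fact that $\ell\nmid q$.

If $p\mid Wb'$ then $M_i$ is a $p$-adic unit, so $Q_i$ represents $N_i$ over $\Z_p$. Any other prime $p\ne\ell$ does not divide $D$. Either $p\nmid N_i$, or else $p\nmid q$ and $p$ is split by \eqref{eq:allsplit}. In both cases $Q_i$ represents $N_i$ over $\Z_p$, by (a). Lemma~\ref{lem:global} now shows that $Q_i$ represents $N_iM_i^2=f_i(n)$ over $\Z$, for every $i$.
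\end{proof}

\subsection{Proof of Proposition \ref{prop:split}}
All constants in this subsection are absolute.

\begin{lem}\label{lem:sieve}
There is $c_0\in(0,1/2)$ with the following property. Let $x,f,g,q,a$ be as in Proposition~\ref{prop:split}, and put $z=x^{c_0/g}$. Let $\Ac$ be the set of $n\in(x,2x]$ with $n\equiv a\pmod q$ for which every prime factor of $f(n)$ either divides $q$ or is at least $z$. Then $|\Ac|\ge x\exp(-2\sqrt{\log x})$.
\end{lem}

\begin{proof}
Let $\varrho(d)$ be the number of roots of $f$ modulo $d$. For $p\nmid q$ we have $\varrho(p)\le g<p/2$, so that
\[
1-\varrho(p)/p\ge e^{-2g/p}\ge(1-1/p)^{2g}.
\]
Hence the sieve by the primes $p\nmid q$ satisfies the dimension condition with $\kappa=2g$ and constant $K=e^{O(g)}$. Also
\[
V=\prod_{p<z,\ p\nmid q}\Bigl(1-\frac{\varrho(p)}p\Bigr)\ge(\log x)^{-2g}.
\]
For squarefree $d$ prime to $q$, the number of $n\in(x,2x]$ with $n\equiv a\pmod q$ and $d\mid f(n)$ is $x\varrho(d)/(qd)+O(g^{\omega(d)})$. The fundamental lemma \cite[Lemma~6.8]{cribro}, with level $x^{1/2}=z^s$, gives
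\[
|\Ac|\ge\bigl(1-e^{9\kappa-s}K^{10}\bigr)\frac xqV-O\bigl(x^{1/2}(1+\log x)^g\bigr)
\]
provided that $s\ge9\kappa+1$. Here $s=g/(2c_0)$. For $c_0$ small enough the proviso holds and the first factor is at least $1/2$. The lemma follows from the bounds on $g$ and $q$.
\end{proof}

For $n\in\Ac$, let $m(n)$ be the product of the distinct primes that divide $f(n)$ but not $q$. Then
\begin{equation}\label{eq:R}
m(n)\le x^{2g},\qquad\omega(m(n))\le R:=2g^2/c_0 .
\end{equation}

\begin{lem}\label{lem:density}
Let $X\ge2$ and $0<\delta\le1/4$. All but $O(X^{9\delta}(\log X)^{14})$ non-principal primitive characters $\chi$ of conductor at most $X$ satisfy
\[
\sum_{\substack{\ell\le L\\ \ell\text{ prime}}}\chi(\ell)\log\ell\ll\delta^{-1}L^{1-\delta}(\log X)^2\qquad(2\le L\le X).
\]
\end{lem}

\begin{proof}
By Montgomery's zero-density estimate \cite[Theorem~12.2]{montgomery}, the $L$-functions of these characters have in total
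\[
O\bigl((X^2T)^{3\delta}(\log XT)^{14}\bigr)
\]
zeros with $\Re s\ge1-\delta$ and $|\Im s|\le T$. Take $T=X$ and exclude the characters having such a zero. For the others, the functional equation shows that all non-trivial zeros up to height $X$ satisfy $\delta<\Re s<1-\delta$. The truncated explicit formula \cite[Ch.~19]{davenport} then gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Apply Lemma~\ref{lem:density} with $X=x^{4g}$ and $\delta=c_0/(100g^2)$, so that $X^{9\delta}=z^{9/25}$. Note that $\log z\ge c_0(\log x)^{9/10}$. Hence the set $\mathcal B$ of primes dividing the conductor of some excluded character has at most $z^{1/2}$ elements.

Let $J=\lfloor z^{1/2}\rfloor$. We claim that there are distinct $n_1,\dots,n_J\in\Ac$ for which the integers $m_j=m(n_j)$ are pairwise coprime and have no prime factor in $\mathcal B$. Choose them one at a time. At each stage we must avoid fewer than $J$ earlier choices, and at most $(R+1)z^{1/2}$ primes $p\ge z$ not dividing $q$. Each such prime divides $f(n)$ for at most $2gx/z$ integers $n\in(x,2x]$. So $O(gRxz^{-1/2})$ integers are forbidden. By Lemma~\ref{lem:sieve} this is less than $|\Ac|$, which proves the claim.

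For a prime $\ell\le L$ put
\[
I_j(\ell)=\prod_{p\mid m_j}\Bigl(1+\leg{b\ell}p\Bigr)=1+\sum_{d\mid m_j,\ d>1}\leg{b\ell}d .
\]
Since $|b|,L<z$, none of these symbols vanishes. Thus $0\le I_j(\ell)\le2^R$, and $I_j(\ell)\ne0$ exactly when $n_j$ satisfies \eqref{eq:allsplit}.

If $i\ne j$, then $(I_i(\ell)-1)(I_j(\ell)-1)$ is a sum of at most $4^R$ terms $\leg b{d}\leg{\ell}{d}$, where $d>1$ divides $m_im_j$. Such a $d$ is odd, squarefree and at most $X$. So $\leg\cdot d$ is a primitive character of conductor $d$, and by the choice of the $m_j$ it was not excluded. We estimate these terms by Lemma~\ref{lem:density}, and the terms with $i=j$ trivially. As $J\ge L$, this gives
\begin{align*}
\sum_{\ell\le L}\Bigl(\frac1J\sum_{j=1}^JI_j(\ell)-1\Bigr)^2\log\ell
&\ll4^R\Bigl(\frac LJ+\delta^{-1}L^{1-\delta}(\log X)^2\Bigr)\\
&\ll e^{C_1g^2}L^{1-\delta}(\log x)^2 .
\end{align*}
The same bound therefore holds for the number of $\ell$ with $\sum_jI_j(\ell)<J/2$. For every other $\ell$, at least $2^{-R-1}J\ge z^{1/4}$ of the $n_j$ satisfy \eqref{eq:allsplit}. This proves the proposition with $c_1=c_0/100$.
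\end{proof}

\section{Long runs: proof of Theorem \ref{thm:runs}}\label{sec:runs}

\begin{proof}
Let $c>0$ be small, and put
\[
k=\lfloor c(\log Y)^{1/4}\rfloor,\quad P=\exp(10\sqrt{\log Y}),\quad x=\exp(P^3),\quad W=8\prod_{p\le2k}p .
\]
Then $W=e^{O(k)}$. By the quantitative form of Linnik's theorem \cite[Corollary~18.8]{IK}, the number of primes $\ell\in(\sqrt Y,Y]$ with $\ell\equiv-1\pmod W$ is
\begin{equation}\label{eq:supply}
\gg\frac{Y}{W^2\log Y}\ge Y\exp\bigl(-O((\log Y)^{1/4})\bigr).
\end{equation}
For each such $\ell$, the integer $D=-\ell$ is a discriminant and every prime dividing $W$ is split.

Divide the primes in $(P,2P]$ into sets $\Pc_1,\dots,\Pc_k$ whose sizes differ by at most one, and let $M_i$ be the product of the primes in $\Pc_i$. Then $|\Pc_i|\ge P/(\log Y)^2$. A fundamental discriminant $d\ne1$ divides $-\ell$ for at most one prime $\ell$. So Proposition~\ref{prop:cover} shows that all the $M_i$ cover $-\ell$, except for $O(kY^{2/3})$ of our primes.

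Next apply Proposition~\ref{prop:split} with
\[
f(t)=(t+1)\cdots(t+k),\qquad q=W(M_1\cdots M_k)^3,\qquad b=-1,\qquad L=Y,
\]
and with $a\equiv p^2-i\pmod{p^3}$ for all $i$ and all $p\in\Pc_i$. Its hypotheses hold, since $\log q\ll P$ and $f(n)\le(3x)^k$ for $x<n\le2x$. If $c$ is small enough, the number of exceptional primes is
\[
\ll Y\exp\Bigl(C_1k^2-\frac{c_1\log Y}{k^2}+60\sqrt{\log Y}\Bigr)\le Y\exp(-\sqrt{\log Y}).
\]

By \eqref{eq:supply}, one of our primes $\ell$ is exceptional in neither sense. Let $n$ be an integer supplied for it by Proposition~\ref{prop:split}. For $1\le i\le k$, the integer $N_i=(n+i)/M_i^2$ is prime to $M_1\cdots M_k$. Each of its prime factors divides $W$ or is covered by \eqref{eq:allsplit}, and so is split. In particular $\ell\nmid N_i$.

By (a), every form $Q$ of discriminant $-\ell$ represents $N_i$ over $\Z_p$ for all $p\ne\ell$. By Lemma~\ref{lem:global}, $Q$ represents $n+i$.
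\end{proof}

\section{Fixing the field: proof of Theorem \ref{thm:infinite}}

The bound $R$ in \eqref{eq:R} does not depend on the modulus $q$. For positive discriminants this allows us to replace Lemma~\ref{lem:density} by linear algebra over $\mathbb F_2$.

\begin{proof}
Take $s=\lfloor R\rfloor+1$ and $W=8\prod_{p\le p_0}p$, with $p_0$ as in Section~\ref{sec:prelim}. Let $\ell_1,\dots,\ell_s\equiv1\pmod W$ be distinct primes. For non-empty $I\subset\{1,\dots,s\}$ put $D_I=\prod_{j\in I}\ell_j$. This is a fundamental discriminant for which all primes $p\le p_0$ are split.

The narrow Hilbert class field of $\Q(\sqrt{D_I})$ is Galois over $\Q$. It is ramified only at primes dividing $D_I$, and these are unramified in $E$. By Minkowski's theorem it meets $E$ in $\Q$. So by Chebotarev's theorem, each class in $\Cl(D_I)$ represents infinitely many primes that split completely in $E$.

For each $i\le k$, each $I$ and each class in $\Cl(D_I)$, choose one such prime. Take all these primes to be distinct and larger than every $\ell_j$. Let $M_i$ be the product of those chosen for the index $i$. By (d), $M_i$ covers every $D_I$.

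Put $q=W\ell_1\cdots\ell_s(M_1\cdots M_k)^3$. By \eqref{eq:weil} and \eqref{eq:plant} we can choose $a$ so that, for $n\equiv a\pmod q$, each $N_i=f_i(n)/M_i^2$ is an integer prime to $M_1\cdots M_k$ and is a non-zero square modulo every $\ell_j$. Let $x$ be large, and let $n$ belong to the set $\Ac$ of Lemma~\ref{lem:sieve}.

By \eqref{eq:R}, the $s$ vectors
\[
\Bigl(\leg{\ell_j}p\Bigr)_{p\mid m(n)},\qquad1\le j\le s,
\]
lie in an $\mathbb F_2$-vector space of dimension less than $s$. Hence there is a non-empty $I$ with $\leg{D_I}p=1$ for all $p\mid m(n)$.

For this $I$ every prime factor of $N_i$ is split, and $N_i$ is a square in $\Z_p$ for each $p\mid D_I$. So the principal form of discriminant $D_I$ represents $N_i$ over every $\Z_p$. By Lemma~\ref{lem:global} it represents $f_i(n)$ over $\Z$. That is, $f_i(n)$ is the norm of an algebraic integer of $\Q(\sqrt{D_I})$.

Letting $x\to\infty$ gives infinitely many such $n$, and one of the finitely many sets $I$ occurs for infinitely many of them.
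\end{proof}

\end{document}
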